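\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ti}{\tilde}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title{Asymptotics of KdV shock waves to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Whitham zone, a shock wave of the Korteweg--de Vries (KdV) equation is known to be a modulated elliptic wave up to an error $O(t^{-1})$. For every exponentially decaying perturbation of a step, with no smoothness assumed, we prove a complete expansion in powers of $t^{-1}$ with remainder $C^NN!\,t^{-N}$. A suitable partial sum is therefore exponentially accurate. We find the first correction in closed form and deduce that the known error is sharp on every ray. We also determine the large-order behavior of the coefficients near the trailing edge, and show that for each such initial datum the series diverges for almost all rays and phases.
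\end{abstract}

\maketitle

\section{Introduction}

The nonlinear steepest descent method of Deift and Zhou \cite{DZ} usually ends with an explicit leading term and a bound for the error. The underlying Riemann--Hilbert problem (RHP) holds more information. Complete expansions have been extracted from it, for instance, for decaying solutions of the nonlinear Schr\"odinger equation \cite{DZ2} and for orthogonal polynomials \cite{DKMVZ}. In any given problem one may ask what the next term is, how accurate the partial sums can be made, and whether the series converges. We study these questions for the KdV equation
\begin{equation}\label{kdv}
q_t=6qq_x-q_{xxx},\qquad (x,t)\in\R\times\R_+,
\end{equation}
with real initial data of shock type: for some $c,\eta>0$,
\begin{equation}\label{decay}
\int_0^\infty \E^{\eta x}\big(|q(x,0)|+|q(-x,0)+c^2|\big)\,dx<\infty.
\end{equation}
By the solution we mean the one given by the inverse scattering transform, which is recalled in Section~\ref{sec2}.

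Put $\xi=\frac{x}{12t}$ and
\[
\mathcal I=\big(-\tfrac{c^2}{2},\tfrac{c^2}{3}\big),\qquad
\mathcal I_\varepsilon=\big[-\tfrac{c^2}{2}+\varepsilon,\tfrac{c^2}{3}-\varepsilon\big].
\]
For the pure step, Gurevich and Pitaevskii \cite{GP} predicted that the Whitham zone $\xi\in\mathcal I$ is filled by a modulated elliptic wave. Its phase was expressed through the scattering data in \cite{EGKT,EGT}. The rigorous result is due to Egorova, Piorkowski and Teschl \cite{EPT}: if \eqref{decay} holds and $x^4\pa_x^jq(x,0)\in L^1(\R)$ for $j=1,\dots,7$, then $q$ differs from this wave by $O(t^{-1})$, uniformly for $\xi\in\mathcal I_\varepsilon$. Another approach to the error estimate is given in \cite{Pio}, and an error of the same order was obtained for a soliton gas in \cite{GGJM}. Beyond the leading term we know only of the higher-order Whitham theory of Ablowitz, Cole and Rumanov \cite{ACR}. It represents the corrections formally by quadratures and gives no error estimates.

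To state our results, define $0<\mu<a<c$ as functions of $\xi\in\mathcal I$ by
\begin{equation}\label{defa}
\int_0^a(u^2-\mu^2)\sqrt{\frac{a^2-u^2}{c^2-u^2}}\,du=0,\qquad \mu^2=\xi+\frac{c^2-a^2}{2}.
\end{equation}
Put $b=\sqrt{c^2-a^2}$, $r=a^2-\mu^2$ and
\[
B=24\int_a^c(u^2-\mu^2)\sqrt{\frac{u^2-a^2}{c^2-u^2}}\,du,\qquad
S=24\int_\mu^a(u^2-\mu^2)\sqrt{\frac{a^2-u^2}{c^2-u^2}}\,du.
\]
The complete elliptic integral $K$, the functions $\sn,\cn,\dn$ and Jacobi's zeta function $Z$ all have modulus $a/c$. Let $T(k)$ be the right transmission coefficient of $-\pa_x^2+q(x,0)$, and let $-\kappa_j^2<-c^2$ be the finitely many eigenvalues. The phase shift is
\begin{equation}\label{Delta}
\begin{gathered}
\Delta=\frac cK\int_a^c\frac{\log\ti w(u)\,du}{\sqrt{(u^2-a^2)(c^2-u^2)}},\\
\ti w(u)=\frac{\sqrt{c^2-u^2}}{u}\,|T(\I u)|^2\prod_j\Big(\frac{\kappa_j-u}{\kappa_j+u}\Big)^2 .
\end{gathered}
\end{equation}

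\begin{theorem}\label{main}
Assume \eqref{decay}. There are real analytic functions $q_n(\theta,\xi)$, $n\ge0$, on $\R\times\mathcal I$, which are $2\pi$-periodic in $\theta$ and have the following properties.
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$ there are $C,t_0>0$ such that
\begin{equation}\label{exp}
\Big|q(x,t)-\sum_{n=0}^{N-1}\frac{q_n(tB+\Delta,\xi)}{t^n}\Big|\le \frac{C^NN!}{t^N}
\end{equation}
for all $N\ge1$, $t\ge t_0$ and $\xi\in\mathcal I_\varepsilon$. For $N=\lfloor t/(\E C)\rfloor$ the error is $O(\E^{-t/(\E C)})$.
\item Let $U=K(1-\theta/\pi)$ be the argument of the elliptic functions, and let
\[
\mathcal Z=c\,Z(U)+\frac{Kab^2}{\pi c}\,\frac{d\Delta}{da}.
\]
Then $q_0=2a^2\sn^2-a^2-c^2$ and
\begin{multline}\label{q1}
q_1=\frac1{6rb^2}\Big[\big(2c^2\sn^2\dn^2-b^2\big)\mathcal Z\\
-c\sn\cn\dn\Big(\mathcal Z^2+a^2\sn^2-\frac{a^2+11b^2}{12}+\frac{a^2b^2}{4r}\Big)\Big].
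\end{multline}
\item Each $q_n$ is a polynomial in finitely many derivatives $d^j\Delta/da^j$, $j\ge1$. Its coefficients depend only on $\theta$, $\xi$ and $c$.
\end{enumerate}
\end{theorem}

The term $q_0$ is the modulated wave of \cite{EPT}. Thus the case $N=1$ is their theorem without the smoothness assumption, and it now includes the pure step. Eigenvalues and a resonance at $-c^2$ are allowed. All $q_n$ are given by the residue recursion \eqref{rec}--\eqref{qn}. The next theorem shows that neither the error $O(t^{-1})$ of the leading term nor the factor $N!$ can be improved.

\begin{theorem}\label{sharp}
Assume \eqref{decay}.
\begin{enumerate}[(i)]
\item For every $\xi\in\mathcal I$,
\[
\limsup_{t\to\infty}t\,\big|q(12\xi t,t)-q_0(tB+\Delta,\xi)\big|=\max_\theta|q_1(\theta,\xi)|>0 .
\]
Moreover, $q_1(\cdot,\xi)$ is not a constant multiple of $\pa_\theta q_0(\cdot,\xi)$, so it is not just a correction of the phase.
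\item For each $\xi\in\mathcal I$ sufficiently close to $-c^2/2$, uniformly in $\theta$,
\begin{equation}\label{large}
q_n=\frac{\Gamma(n-\frac12)}{S^{\,n-1/2}}\Big(C_0(\theta,\xi)+(-1)^nC_1(\theta,\xi)+O(n^{-1/2})\Big),\quad n\to\infty.
\end{equation}
The functions $C_0,C_1$ are given in \eqref{C01}, and both are negative at $\theta=0$.
\item For almost every $(\theta,\xi)\in\R\times\mathcal I$,
\[
0<\limsup_{n\to\infty}\big(|q_n(\theta,\xi)|/n!\big)^{1/n}<\infty .
\]
At such points $\sum_n q_nt^{-n}$ diverges for every $t$. In \eqref{exp}, $N!$ cannot be replaced by $(N!)^\alpha$ with $\alpha<1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{rigid}
Let $q$ and $\ti q$ satisfy \eqref{kdv}--\eqref{decay} with the same $c$. Suppose that $q-\ti q\to0$ as $t\to\infty$ along each ray from a set of values $\xi$ with an accumulation point in $\mathcal I$. Then for every $\varepsilon>0$ there is $\alpha>0$ such that $q-\ti q=O(\E^{-\alpha t})$ uniformly for $\xi\in\mathcal I_\varepsilon$.
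\end{corollary}

The constants depend on the initial datum and on $\varepsilon$. The edges of the zone are not treated here.

The deformations in Section~\ref{sec3} are those of \cite{EGKT,EPT} and rest on the $g$-function method of \cite{DVZ}. As in \cite{GGJM,EPT}, the second row of the model matrix is an $x$-derivative. We build this matrix from solutions of the Lam\'e equation and pose the error problem in the energy variable, a setting familiar from \cite{CG}. The singularity at $k=0$ discussed in \cite{EPT} then disappears by parity, and each $q_n$ is determined by residues at a single point. The recursion for these residues is modeled on \cite{DKMVZ}. For Theorem~\ref{sharp} we show that its linear part dominates at large orders, as in Bender's work on divergent series \cite{Ben}. We then spread the divergence over the whole zone by potential theory, an idea used by P\'erez-Marco \cite{PM} for normal forms.

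\section{The initial vector RHP}\label{sec2}

Let $k^2$ be the spectral parameter, and put $s=-\I k$ and $z=s^2$. Real intervals are oriented from left to right and vertical lines upwards. The subscripts $+$ and $-$ denote boundary values from the left and the right. Unless stated otherwise, a double sign in a formula off the real axis refers to the half plane $\pm\im s>0$. The Pauli matrices are $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

Let $\phi\sim\E^{-sx}$ as $x\to+\infty$ and $\phi_1\sim\E^{s_1x}$ as $x\to-\infty$ be the Jost solutions of $\phi''=(q(x,0)+s^2)\phi$, where $s_1^2=s^2-c^2$. By \eqref{decay}, their Volterra equations can be iterated for $\re s>-\eta/2$ and $\re s_1>-\eta/2$. Hence the Wronskian $W(s,s_1)=(\phi_1\phi'-\phi_1'\phi)|_{x=0}$ is holomorphic there.

Take the branch $s_1\sim s$ with cut $[-c,c]$. In the closed right half plane, both sides of the cut included, $W$ vanishes only at the points $\kappa_j$ and possibly at $c$. A zero at $c$, called a resonance, is simple in $s_1$ (see \cite{EGLT} and \cite[Sect.~2]{EPT}). Put $\ell=-1$ in the resonant case and $\ell=1$ otherwise. Then $T=-2s/W$, and we define
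\[
R(s)=-\frac{W(-s,s_1)}{W(s,s_1)},\qquad w(s)=\frac{4s\sqrt{c^2-s^2}}{W(s,s_1)W(s,-s_1)} .
\]
The last denominator is even in $s_1$ and equals $|W|^2$ on $[0,c]$. Therefore
\begin{equation}\label{w}
w(s)=s\,(c-s)^{\ell/2}w_0(s),\qquad \ti w(s)=w(s)\prod_j\Big(\frac{\kappa_j-s}{\kappa_j+s}\Big)^2,
\end{equation}
where $w_0$ is holomorphic near $[0,c]$ and positive on this interval. The function $X(s)=\pm\I w(s)$ continues holomorphically across the real axis just to the right of $c$.

For small $\rho>0$, the reflection coefficient $R$ is bounded and holomorphic in $\{0<\re s<2\rho\}\setminus\R$, and continuous up to the boundary. The Wronskians of the pairs $\phi(s),\phi(-s)$ and $\phi_1(s_1),\phi_1(-s_1)$ are $2s$ and $-2s_1$. Pl\"ucker's identity then gives
\begin{equation}\label{Rjump}
R_--R_+=\I w\quad\text{on }(0,2\rho).
\end{equation}

With the norming constants $\gamma_j=\|\phi(\kappa_j,\cdot)\|_{L^2}^{-2}$, the Marchenko kernel at time $t>0$ is
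\[
F(y)=\frac1{2\pi\I}\int_{\I\R}R\,\E^{8s^3t-sy}ds+\frac1{2\pi}\int_0^cw\,\E^{8s^3t-sy}ds+\sum_j\gamma_j\E^{8\kappa_j^3t-\kappa_jy},
\]
where the first integral is improper. The equation
\begin{equation}\label{GLM}
\mathcal K(x,y)+F(x+y)+\int_x^\infty\mathcal K(x,v)F(v+y)\,dv=0,\qquad y\ge x,
\end{equation}
is uniquely solvable, and $q(x,t)=-2\frac{d}{dx}\mathcal K(x,x)$. Under \eqref{decay} this is a classical solution of \eqref{kdv} for $t>0$, and it is the locally uniform limit of the solutions with initial data cut off far to the left \cite{GR1,GR2}. For the smooth data of \cite{EPT} it is the solution studied there.

Let $\mathcal C=\{\re s=\rho\}$ and $\Sigma=\mathcal C\cup[\rho,c]$. Put $h=R$ on $\mathcal C$ and $h=\I w$ on $[\rho,c]$, and let $\vartheta(s)=4s^3-12\xi s$.

\begin{lemma}\label{lemRH}
For $t>0$ there is a row vector $m(s)=(m_1,m_2)$, meromorphic off $\Sigma\cup(-\Sigma)$, with $m(-s)=m(s)\sigma_1$, such that:
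\begin{enumerate}[(a)]
\item On $\Sigma$ we have $m_+=m_-\begin{pmatrix}1&-h\E^{2t\vartheta}\\0&1\end{pmatrix}$.
\item For $\re s\ge0$ the component $m_1$ is holomorphic. The only poles of $m_2$ there are at most simple, at the points $\kappa_j$, and $\res_{\kappa_j}m_2=\gamma_j\E^{2t\vartheta(\kappa_j)}m_1(\kappa_j)$.
\item Near $c$, $m_2=O(1)$ if $\ell=1$ and $m_2=O(|s-c|^{-1/2})$ if $\ell=-1$. At $\rho$ the singularity is at most logarithmic. Elsewhere on $\Sigma$ the boundary values are continuous.
\item We have $m\to(1,1)$ as $s\to\infty$, and
\begin{equation}\label{recon}
m_1m_2=1-\frac{q(x,t)}{2s^2}+o(s^{-2}),\qquad s\to+\infty .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Move the first integral in $F$ to $\mathcal C$. By \eqref{Rjump},
\[
F(y)=\int\E^{8u^3t-uy}\,d\varpi(u),
\]
where $\varpi$ consists of $h\,du/(2\pi\I)$ on $\Sigma$ and of the masses $\gamma_j$ at $\kappa_j$. The integrand has Gaussian decay on $\mathcal C$. So $F$ is smooth, and all its derivatives are $O(\E^{-\rho y})$ as $y\to+\infty$. For $\re s>-\rho$ put
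\[
f(s)=1+\int_x^\infty\mathcal K(x,y)\E^{s(x-y)}dy .
\]
Equation \eqref{GLM} says that $\mathcal K(x,y)=-\int f(u)\E^{8u^3t-u(x+y)}d\varpi(u)$. Hence
\[
f(s)=1-\int\frac{f(u)\E^{2t\vartheta(u)}}{u+s}\,d\varpi(u).
\]
This formula continues $f$ to the complement of $-\operatorname{supp}\varpi$. Put $m=(f(s),f(-s))$. Then (a)--(c) and the limit in (d) are standard properties of Cauchy integrals \cite{Mus}.

The function $f\E^{-sx}$ is the right Jost solution of $q(\cdot,t)$ \cite[Ch.~3]{Mar}, so $f_{xx}-2sf_x=qf$. For the expansion $f=1+f_1s^{-1}+f_2s^{-2}+\dots$ this gives $q=-2\pa_xf_1$ and $2f_2=\pa_xf_1+f_1^2$. Now \eqref{recon} follows.
\end{proof}

We will only transform this particular vector, so no uniqueness statement is needed.

\section{From the initial RHP to the model RHP}\label{sec3}

We call $(a,c)$ the band and $(-a,a)$ the gap. Let
\[
\beta(s)=\Big(\frac{s^2-a^2}{s^2-c^2}\Big)^{1/4},\qquad Q(s)=\sqrt{(s^2-a^2)(s^2-c^2)}
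\]
be holomorphic for $z\notin[a^2,c^2]$, with $\beta\to1$ and $Q\sim s^2$ at infinity. Both are even, and $\beta^2Q=z-a^2$. On the gap $\beta>0>Q$. On the band $\beta_+=-\I\beta_-$ and $Q_+=\I|Q|$. Near $s=a$ we use the local variable $\tau=\sqrt{a^2-z}$, which is positive on the gap and has its cut along the band.

The first equation in \eqref{defa} defines $\mu^2\in(0,a^2)$ as an analytic function of $a\in(0,c)$, and the second one then defines $\xi$. Differentiation gives
\[
\frac{d\xi}{d(a^2)}\int_0^a\beta^2\,du=\frac r2\int_0^a\frac{du}{|Q|}>0 .
\]
Also $\xi\to-c^2/2$ as $a\to0$, and $\xi\to c^2/3$ as $a\to c$. Thus $a(\xi)$ is an analytic diffeomorphism of $\mathcal I$ onto $(0,c)$. Put
\[
g(s)=12\int_c^s(u^2-\mu^2)\beta^2(u)\,du,\qquad \Phi(s)=12\int_s^a(u^2-\mu^2)\beta^2(u)\,du .
\]
The function $\Phi$ is used for $z\notin[a^2,\infty)$. Note that $S=2\Phi(\mu)$.

\begin{lemma}[cf.\ \cite{EGKT}]\label{lemg}
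The function $g$ has the following properties.
\begin{enumerate}[(a)]
\item It is odd and holomorphic off $[-c,c]$, and $g-\vartheta=O(s^{-1})$ at infinity.
\item On the band $g_++g_-=0$, and $g=\pm\I B/2-\Phi$ for $\pm\im s>0$.
\item We have $\Phi>0$ on $(0,a)$. Moreover, $\re g>0$ on $(c,\infty)$, and in a neighborhood of $(a,c]$ with the band removed.
\item If $\rho$ is small, then $\re g\le-\alpha(1+|s|^2)$ on $\mathcal C$ for some $\alpha>0$, uniformly for $\xi\in\mathcal I_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative $g'$ is even, and $g'=\vartheta'+O(s^{-2})$ by \eqref{defa}. On the band $\beta^2_\pm=\mp\I|\beta|^2$, which gives (b). By \eqref{defa}, $\Phi(0)=0$, so $g_+(0)+g_-(0)=0$. The constant $g(s)+g(-s)$ therefore vanishes, and (a) follows.

The function $\Phi$ increases on $(0,\mu)$ and decreases to zero on $(\mu,a)$. On $(c,\infty)$ we have $g'>0$. On the band $\re g_\pm=0$ and $\pm\I g'_\pm>0$, so $\re g$ grows in both normal directions. Near $c$ the map $g^2$ is conformal and takes the band to the negative axis. This proves (c).

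Finally, $\re g=0$ on the imaginary axis, and $g'(\I v)=-12(v^2+\mu^2)\beta^2(\I v)$ with $\beta^2(\I v)\ge a/c$. In a narrow strip around this axis $g''=O(1+|s|)$. This gives (d).
\end{proof}

Next introduce
\begin{equation}\label{Lam}
\Lambda(s)=\frac{sQ(s)}{\pi}\Big(\int_0^a\frac{\Delta\,du}{|Q(u)|(u^2-s^2)}-\int_a^c\frac{\log\ti w(u)\,du}{|Q(u)|(u^2-s^2)}\Big)
\end{equation}
and $D(s)=\E^{\Lambda(s)}\prod_j\frac{s+\kappa_j}{s-\kappa_j}$.

\begin{lemma}\label{lemD}
The function $\Lambda$ has the following properties.
\begin{enumerate}[(a)]
\item It is odd and holomorphic off $[-c,c]$, and it is $O(s^{-1})$ at infinity.
\item On the band $\Lambda_++\Lambda_-=\log\ti w$, so $D_+D_-=w$. On the gap $\Lambda_+-\Lambda_-=-\I\Delta$, and $\Lambda\pm\I\Delta/2$ is holomorphic at $0$.
\item Near $c$, $\Lambda=\frac\ell4\log(s-c)+\Lambda_0(s)+\sqrt{s-c}\,\Lambda_1(s)$, where $\Lambda_0,\Lambda_1$ are holomorphic and $\Lambda_0$ does not depend on $a$.
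\item Near $a$,
\begin{equation}\label{delta}
\delta(s):=\Lambda(s)\pm\frac{\I\Delta}2-\frac12\log\ti w(s)=\delta_1\tau+\delta_3\tau^3+\cdots .
\end{equation}
\item The phase $\Delta$, the values of $\Lambda$ off $[-c,c]$, and the holomorphic functions $\Lambda\pm\I\Delta/2$, $\Lambda_1$ and $\delta/\tau$ in (b)--(d) depend analytically on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int_0^a|Q|^{-1}du=K/c$, definition \eqref{Delta} says that the bracket in \eqref{Lam} is $O(s^{-4})$. This gives (a). The jumps in (b) follow from Plemelj's formulas. The usual endpoint estimates \cite{Mus} show that $\Lambda$ is bounded at $0$ and $a$, and is $O(|s-c|^{-1/4})$ at $c$.

Put $2\Lambda_0=\log\ti w-\frac\ell2\log(c-s)$. By \eqref{w} this function is holomorphic at $c$. Both $\Lambda-\frac\ell4\log(s-c)-\Lambda_0$ and $\delta$ have opposite boundary values on the band. After division by $\sqrt{s-c}$ and $\tau$, respectively, they have removable singularities. This proves (c) and (d).

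The substitutions $u=a\sin\varphi$ and $u^2=a^2+b^2\sin^2\varphi$ turn the integrals in \eqref{Delta} and \eqref{Lam} into integrals over $[0,\pi/2]$ with integrands holomorphic in $a$. So $\Delta$ and $\Lambda(s)$, $s\notin[-c,c]$, are analytic in $a$. A small deformation of the path extends this to both sides of $(0,a)$ and $(a,c)$. It therefore holds on small circles around $0$, $a$ and $c$, and Cauchy's formula gives (e).
\end{proof}

From now on $\xi\in\mathcal I_\varepsilon$, the number $\rho<a$ is small, and $\theta=tB+\Delta$. By symmetry it suffices to describe each step in the right half plane.

STEP 1. Put $m^{(1)}=m\,(D\E^{t(\vartheta-g)})^{\sigma_3}$. This preserves the symmetry, the limit at infinity and the product of the components. With $Y=D^2X^{-1}\E^{-2tg}$, the jump matrix becomes
\begin{equation}\label{v1}
v^{(1)}=\begin{cases}
\begin{pmatrix}1&-RD^{-2}\E^{2tg}\\0&1\end{pmatrix}&\text{on }\mathcal C,\\[3mm]
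\E^{-\I\theta\sigma_3}&\text{on }(-\rho,\rho),\\[1mm]
\begin{pmatrix}\E^{-\I\theta}&-\I w(D_+D_-)^{-1}\E^{-2t\Phi}\\0&\E^{\I\theta}\end{pmatrix}&\text{on }(\rho,a),\\[3mm]
\begin{pmatrix}\I Y_+&-\I\\0&-\I Y_-\end{pmatrix}&\text{on }(a,c).
\end{cases}
\end{equation}
For both values of $\ell$, Lemma~\ref{lemD}(c) gives $Y=O(1)$ and $m^{(1)}=O(|s-c|^{-1/4})$ near $c$. The poles have moved to the first component:
\[
\res_{\kappa_j}m_1^{(1)}=d_j\,m_2^{(1)}(\kappa_j),\qquad d_j=\gamma_j^{-1}\big(\res_{\kappa_j}D\big)^2\E^{-2tg(\kappa_j)} .
\]

STEP 2. Since $Y_+Y_-=1$ on the band, the jump there factorizes as
\[
v^{(1)}=\begin{pmatrix}1&0\\Y_-&1\end{pmatrix}(-\I\sigma_1)\begin{pmatrix}1&0\\Y_+&1\end{pmatrix}^{-1}.
\]
Let $\Omega$ be a thin lens around $(a,c]$ whose boundary is a loop starting and ending at $a$. We choose it so that $X$ is holomorphic and nonzero in $\overline\Omega\setminus[a,c]$, and $\re g>0$ on $\pa\Omega\setminus\{a\}$. Let $\mathbb D_j$ be small discs around the points $\kappa_j$. Define
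\[
m^{(2)}=m^{(1)}\begin{pmatrix}1&0\\Y&1\end{pmatrix}\ \text{in }\Omega,\qquad
m^{(2)}=m^{(1)}\begin{pmatrix}1&0\\-\frac{d_j}{s-\kappa_j}&1\end{pmatrix}\ \text{in }\mathbb D_j,
\]
and $m^{(2)}=m^{(1)}$ elsewhere.

The vector $m^{(2)}$ has no poles. It is bounded at $0$ and $a$, and it is $O(|s-c|^{-1/4})$ at $c$. Its jump is exactly $-\I\sigma_1$ on the band and exactly $\E^{-\I\theta\sigma_3}$ on $(-\rho,\rho)$. Outside any neighborhood of $a$, Lemma~\ref{lemg} shows that the remaining jumps are exponentially close to $\E^{-\I\theta\sigma_3}$ on $(\rho,a)$, and to $\id$ on $\mathcal C$, $\pa\Omega$ and $\pa\mathbb D_j$.

\section{The model matrix and its properties}\label{sec4}

Let $L=2K/c$ and $\lambda(y)=a^2\sn^2(cy+K)$. This function is even and $L$-periodic, with
\begin{equation}\label{dub}
\lambda(0)=a^2,\qquad (\lambda')^2=4\lambda(a^2-\lambda)(c^2-\lambda).
\end{equation}
Consider the Lam\'e equation $\psi''=(2\lambda-a^2-c^2+z)\psi$ in the variable $y$. Let $\mathsf c(y,z)$ and $\mathsf s(y,z)$ be its solutions with Cauchy data $(1,0)$ and $(0,1)$ at $y=0$. They are entire in $z$. Put
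\[
\psi_1=\beta\mathsf c-s\beta^{-1}\mathsf s,\qquad \psi_2=\beta\mathsf c+s\beta^{-1}\mathsf s,\qquad
\Psi=\begin{pmatrix}\psi_1&\psi_2\\\psi_1'&\psi_2'\end{pmatrix}.
\]
Then
\begin{equation}\label{ric}
\frac{\psi_1'}{\psi_1}=\frac{-\lambda'/2-sQ}{z-\lambda},\qquad
\frac{\psi_2'}{\psi_2}=\frac{-\lambda'/2+sQ}{z-\lambda},\qquad
\psi_1\psi_2=\frac{z-\lambda}{Q}.
\end{equation}
Indeed, by \eqref{dub} the first two right-hand sides solve the Riccati equation of the Lam\'e equation, and they have the correct values at $y=0$. The third identity follows by adding them and integrating. Introduce the quasimomentum
\[
p(s)=\frac{sQ}{L}\int_0^L\frac{dy}{z-\lambda(y)}=\frac{sQ}L\int_0^{a^2}\frac{dv}{(z-v)\sqrt{v(a^2-v)(c^2-v)}}
\]
and the model matrix
\[
M(s)=\Psi(y,s)\,\E^{yp(s)\sigma_3},\qquad y=-\frac{L\theta}{2\pi}.
\]
Note that $cy+K=U$, so $2\lambda(y)-a^2-c^2=q_0(\theta,\xi)$.

\begin{lemma}\label{lemM}
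The matrix $M$ is holomorphic off $[-c,c]$ and $2\pi$-periodic in $\theta$. Moreover:
\begin{enumerate}[(a)]
\item $M(-s)=M(s)\sigma_1$ and $\det M=2s$.
\item $M_+=M_-(-\I\sigma_1)$ on the band, and $M_+=M_-\E^{-\I\theta\sigma_3}$ on the gap.
\item $M$ is bounded at $0$ and has at most fourth root singularities at $a$ and $c$.
\item As $s\to\infty$, we have $M_{11},M_{12}=1+O(s^{-1})$ and
\[
M_{11}M_{12}=1-\frac{q_0}{2z}+O(z^{-2}),\qquad M_{21}M_{22}=-z+O(1),
\]
\[
M_{11}M_{22}+M_{12}M_{21}=-\lambda'/Q=O(z^{-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $p$ is odd and locally bounded, and $p=s+O(s^{-1})$. On the band $p_++p_-=0$. On the gap Plemelj's formula gives $p_+-p_-=2\pi\I/L$. The matrix $\Psi$ is an entire function of $z$ with determinant one, multiplied from the right by $\left(\begin{smallmatrix}\beta&\beta\\-s/\beta&s/\beta\end{smallmatrix}\right)$. This proves (a)--(c). By \eqref{ric},
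\[
M_{11}=\beta\sqrt{\frac{z-\lambda(y)}{z-a^2}}\,\exp\Big(yp-\int_0^y\frac{sQ\,dy'}{z-\lambda(y')}\Big).
\]
Together with \eqref{ric} and (a), this gives the periodicity and (d).
\end{proof}

\section{The parametrix problem}\label{sec5}

By compactness it suffices to let $\xi$ vary in a short interval. Fix a small disc $\mathcal B$ in the $z$-plane containing $a^2$, and identify it with its preimage in $\re s>0$. This disc and all contours outside it are taken independent of $\xi$.

Since $\Phi/\tau^3$ is holomorphic and positive at $a^2$, the function $\omega=(\frac32t\Phi)^{2/3}$ is conformal in $\mathcal B$. It is positive on the gap, and $\pm\im s>0$ corresponds to $\mp\im\omega>0$. Inside $\mathcal B$ we place $\pa\Omega$ in the sectors $\frac{7\pi}{12}\le|\arg\omega|\le\frac{3\pi}4$.

Put $H=\E^{(\pm\I\theta/2-\delta)\sigma_3}$ and $\ti m=m^{(2)}H$, and let
\begin{equation}\label{Mt}
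\ti M=MH=\Psi\,\E^{(y\ti p-\delta)\sigma_3},\qquad \ti p=p\mp\frac{\I\pi}L .
\end{equation}
Like $\delta$, the function $\ti p$ is an odd holomorphic function of $\tau$. The only jump of $\ti M$ in $\mathcal B$ is $-\I\sigma_1$ on the band. By \eqref{delta},
\[
D_+D_-=w\E^{2\delta}\ \text{ on the gap},\qquad Y=\mp\I\,\E^{2\delta\mp\I\theta+2t\Phi}.
\]
Hence $\ti m\,\E^{-t\Phi\sigma_3}$ has constant jumps. They are $\left(\begin{smallmatrix}1&-\I\\0&1\end{smallmatrix}\right)$ on the gap and $-\I\sigma_1$ on the band. On $\pa\Omega$ the value from inside is the value from outside times $\left(\begin{smallmatrix}1&0\\\mp\I&1\end{smallmatrix}\right)$. The same jumps are satisfied by
\[
\mathcal A(\omega)=\sqrt\pi\begin{pmatrix}Y_1&Y_2\\Y_1'&Y_2'\end{pmatrix},\quad
Y_1=\begin{cases}2\Ai&\text{outside }\Omega,\\ \Ai\pm\I\Bi&\text{in }\Omega,\end{cases}\quad Y_2=-\Bi\mp\I\Ai .
\]
Define
\[
\mathcal N=\omega^{-\sigma_3/4}\begin{pmatrix}1&-1\\-1&-1\end{pmatrix},\qquad A=\mathcal N^{-1}\mathcal A\,\E^{t\Phi\sigma_3}.
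\]
Then $\det A=1$. The matrix $\mathcal N$ has the jump $-\I\sigma_1$ on the band. So $\ti M\mathcal N^{-1}$ has no jump and is $O(|s-a|^{-1/2})$, which makes it holomorphic and invertible in $\mathcal B$. Thus $\ti MA$ is bounded, has a bounded inverse, and has the same jumps as $\ti m$.

\begin{lemma}\label{lemA}
There is $C>0$ such that on $\pa\mathcal B$, for all $N\ge1$ and $t\ge1$,
\[
\Big\|A-\id-\sum_{j=1}^{N-1}\frac{A_j}{(t\Phi)^j}\Big\|\le\frac{C^NN!}{t^N},\qquad
A_j=\frac12\begin{pmatrix}(-1)^j(u_j+v_j)&v_j-u_j\\(-1)^j(v_j-u_j)&u_j+v_j\end{pmatrix},
\]
where
\[
u_j=\frac{\Gamma(j+\frac16)\Gamma(j+\frac56)}{2\pi\,2^j\,j!},\qquad v_j=-\frac{6j+1}{6j-1}\,u_j .
\]
\end{lemma}

\begin{proof}
By \cite[9.2.11]{NIST}, each of $Y_1,Y_2$ is a multiple of $\Ai(\omega')$, where $\omega'$ is one of $\omega$, $\E^{2\pi\I/3}\omega$, $\E^{-2\pi\I/3}\omega$, and $|\arg\omega'|\le3\pi/4$. Inserting the Airy expansions \cite[9.7.5--6]{NIST} gives the coefficients $A_j$.

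To bound the remainder, let $\zeta=\frac23(\omega')^{3/2}$. Express $\Ai$ and $\Ai'$ through the Bessel functions $K_{1/3}(\zeta)$ and $K_{2/3}(\zeta)$. By \cite[10.32.8]{NIST}, their ratios to their leading terms are
\[
\frac1{\Gamma(1+\alpha)}\int_0^\infty\E^{-v}v^{\alpha}\Big(1+\frac v{2\zeta}\Big)^{\alpha}dv,\qquad \alpha=-\tfrac16\ \text{ and }\ \alpha=\tfrac16 .
\]
Turn the path by $\pi/4$ or $-\pi/4$ so that $|\arg(v/\zeta)|\le7\pi/8$. The Taylor remainder of order $N$ of the last factor is then at most $C^N|v/\zeta|^N$. Integration gives the claim.
\end{proof}

Since $\sigma_1A_j\sigma_1=(-1)^jA_j$ and $\Phi_+=-\Phi_-$ on the band, the matrices
\begin{equation}\label{Vj}
V_j=\Phi^{-j}\ti MA_j\ti M^{-1}
\end{equation}
are meromorphic in $z\in\mathcal B$, with a pole only at $a^2$. They depend on $t$ only through $\theta$, and they are $2\pi$-periodic in $\theta$.

\section{The asymptotic expansion}\label{sec6}

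Define the error vector by
\[
\hat m=m^{(2)}M^{-1}\ \text{ outside }\mathcal B,\qquad \hat m=\ti m\,(\ti MA)^{-1}\ \text{ in }\mathcal B .
\]
In the strip $|\re s|<\rho$ it has no jump and is even in $s$. At $s=0$ it is $O(s^{-1})$, so evenness makes the singularity removable. We may therefore regard $\hat m$ as a function of $z$, holomorphic near $(-\infty,0]$. It has no jumps on the band or inside $\mathcal B$. The singularities at $a^2$ and $c^2$ are at most of square root type, and hence removable. Finally, $\hat m\to(1,0)$ as $z\to\infty$, by Lemma~\ref{lemM} and \eqref{ric}.

Thus $\hat m_+=\hat m_-(\id+V)$ on a contour $\hat\Sigma$. It consists of $\pa\mathcal B$, oriented clockwise, and of the images of $\mathcal C$, $(\rho,a)$, $\pa\Omega$ and $\pa\mathbb D_j$ outside $\mathcal B$. On $\pa\mathcal B$ we have $V=\ti M(A-\id)\ti M^{-1}$. On the rest of $\hat\Sigma$, Section~\ref{sec3} gives $V=O(\E^{-\alpha t})$ in $L^1\cap L^\infty$ with some $\alpha>0$. Extend $V_j|_{\pa\mathcal B}$ by zero to $\hat\Sigma$, and put $\mathcal R_N=V-\sum_{j=1}^{N-1}t^{-j}V_j$. Since $\E^{-\alpha t}\le N!(\alpha t)^{-N}$, Lemma~\ref{lemA} yields
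\begin{equation}\label{Vest}
\|V_N\|_{L^1\cap L^\infty}\le C^NN!,\qquad \|\mathcal R_N\|_{L^1\cap L^\infty}\le C^NN!\,t^{-N},\qquad N\ge1 .
\end{equation}

Let $\mathfrak C$ be the Cauchy integral over $\hat\Sigma$. This contour is a parabola together with finitely many smooth arcs, so the boundary values $\mathfrak C_\pm$ are bounded on $L^2(\hat\Sigma)$. The singularities of $\hat m$ at the nodes are at most logarithmic. Liouville's theorem therefore gives
\[
\hat m=\ee_0+\mathfrak C(\hat m_-V),\qquad \ee_0=(1,0).
\]
As $z\to+\infty$ we obtain $\hat m=\ee_0+\epsilon/z+o(1/z)$, where
\[
\epsilon=(\epsilon',\epsilon'')=-\frac1{2\pi\I}\int_{\hat\Sigma}\hat m_-V\,dz .
\]
For large $z>0$ we have $m^{(2)}=\hat mM$. Multiply the two components, and use \eqref{recon} and Lemma~\ref{lemM}(d). This gives the exact formula
\begin{equation}\label{qeps}
q(x,t)=q_0(\theta,\xi)-4\epsilon'+2(\epsilon'')^2 .
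\end{equation}

For $n\ge1$ define recursively
\begin{equation}\label{rec}
G_n=\sum_{j=1}^n\ee_{n-j}V_j,\qquad \ee_n=\mathfrak C_-G_n,\qquad \epsilon_n=(\epsilon_n',\epsilon_n'')=\res_{z=a^2}G_n .
\end{equation}
Each $G_n$ is supported on $\pa\mathcal B$ and extends meromorphically to $\mathcal B$. There $-\ee_n$ is the regular part of the Laurent series of $G_n$ at $a^2$. In particular, $\epsilon_n$ does not depend on the choice of $\mathcal B$. Put
\begin{equation}\label{qn}
q_n=-4\epsilon_n'+2\sum_{j=1}^{n-1}\epsilon''_j\epsilon''_{n-j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\|\cdot\|$ be the norm of $\C^2\oplus L^2(\hat\Sigma)$, the space of constant plus square integrable vectors. Suppose that $\|\ee_i\|\le C_*^i\,i!$ for $i<n$. By \eqref{Vest} and $j!(n-j)!\le n!$,
\[
\|\ee_n\|\le C'\sum_{j=1}^nC^jj!\,C_*^{n-j}(n-j)!\le C_*^n\,n!\;C'\sum_{j\ge1}(C/C_*)^j .
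\]
If $C_*$ is large, the induction closes. In the same way $|\epsilon_n|\le C^nn!$, where $C$ is enlarged as needed from now on.

Put $\mathbf r_N=\hat m_--\sum_{n<N}t^{-n}\ee_n$ and $\mathbf s_N=\sum_{n<N}t^{-n}\ee_n\mathcal R_{N-n}$. Then
\begin{equation}\label{rem}
\hat m_-V-\sum_{n=1}^{N-1}t^{-n}G_n=\mathbf r_NV+\mathbf s_N,\qquad \|\mathbf s_N\|_{L^1\cap L^2}\le C^NN!\,t^{-N}.
\end{equation}
Applying $\mathfrak C_-$ gives $\mathbf r_N=\mathfrak C_-(\mathbf r_NV)+\mathfrak C_-\mathbf s_N$. Since $V=\mathcal R_1=O(t^{-1})$, the operator $\mathbf r\mapsto\mathfrak C_-(\mathbf rV)$ has norm at most $1/2$ for $t\ge t_0$. Here $t_0$ does not depend on $N$. Thus $\|\mathbf r_N\|\le C^NN!\,t^{-N}$. Integrating \eqref{rem}, we find
\[
|E_N|\le C^NN!\,t^{-N},\qquad E_N=(E_N',E_N''):=\epsilon-\sum_{n=1}^{N-1}t^{-n}\epsilon_n .
\]
The remainder of order $N$ of $(\epsilon'')^2$ equals $\epsilon''E_N''+\sum_{n=1}^{N-1}t^{-n}\epsilon_n''E''_{N-n}$, and it satisfies a bound of the same form. Now \eqref{qeps} gives \eqref{exp}. For $N=\lfloor t/(\E C)\rfloor$, the inequality $N!\le N^N$ bounds the error by $\E^{-N}$.

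Finally, treat $\theta$ and $\xi$ as independent variables. By Lemma~\ref{lemD}(e) and the explicit formulas, $\ti M$, $\ti M^{-1}$ and $\Phi^{-1}$ on $\pa\mathcal B$ extend as bounded holomorphic functions to a complex neighborhood of any real point $(\theta,\xi)$. The induction above applies there as well. Hence all $q_n$ are holomorphic in one complex neighborhood of $\R\times\mathcal I$, and
\begin{equation}\label{cplx}
|q_n|\le C^nn!,\qquad n\ge1,\quad\text{locally uniformly in this neighborhood.}
\end{equation}
They are real on $\R\times\mathcal I$. To see this, let $t\to\infty$ in \eqref{exp} along a sequence on which $tB+\Delta$ is fixed modulo $2\pi$, and use induction on $n$.
\end{proof}

\section{The first correction and the dependence on the initial data}\label{sec7}

\begin{lemma}\label{lemdel}
Each $\delta_{2j+1}$ in \eqref{delta} is a linear combination of the derivatives $d^i\Delta/da^i$, $1\le i\le j+1$, with coefficients depending only on $a$ and $c$. In particular,
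\[
ab\,\delta_1=\frac{Kab^2}{\pi c}\,\frac{d\Delta}{da}.
\]
\end{lemma}

\begin{proof}
Let a dot denote the derivative with respect to $a^2$ at fixed $s$. Consider
\[
\Xi=\dot\Lambda+\frac{L\dot\Delta}{2\pi}\big(p-s\beta^{-2}\big).
\]
By Lemma~\ref{lemD}, this function is odd and $O(s^{-1})$ at infinity. It has no jump on the gap and opposite boundary values on the band. It is bounded at $0$ and $c$, and it is $O(\tau^{-1})$ at $a$. So $Q\Xi$ is entire, odd and $O(s)$, and it vanishes at $c$. Hence $\Xi=0$, that is,
\[
\dot\delta=\frac{L\dot\Delta}{2\pi}\big(s\beta^{-2}-\ti p\big)=\frac{L\dot\Delta}{2\pi}\Big(\frac{ab}\tau+O(\tau)\Big).
\]
The coefficient of $\tau^{2j-1}$ on the left is $(j+\frac12)\delta_{2j+1}+\dot\delta_{2j-1}$, where $\delta_{-1}=0$. Thus $\delta_1=Lab\dot\Delta/\pi$, and the rest follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By \eqref{Mt} and \eqref{Vj}, the initial datum enters $V_j$ only through $\delta$. Each Laurent coefficient of $V_j$ is a polynomial in finitely many $\delta_{2i+1}$. By \eqref{rec} and \eqref{qn} the same holds for $q_n$, and Lemma~\ref{lemdel} applies.
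\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The formula for $q_0$ was noted in Section~\ref{sec4}. Next, $q_1=-4\res_{z=a^2}(V_1)_{11}$ and $A_1=\frac1{72}\left(\begin{smallmatrix}1&-6\\6&-1\end{smallmatrix}\right)$. Therefore
\[
(V_1)_{11}=\frac{\ti M_{11}\ti M_{22}+\ti M_{12}\ti M_{21}+6\ti M_{11}\ti M_{21}+6\ti M_{12}\ti M_{22}}{144\,s\,\Phi}.
\]
By continuity we may assume $y\notin L\mathbb Z$. The last identity in \eqref{ric} gives
\[
a^2b^2\mathsf s(y,a^2)^2=a^2-\lambda=a^2\cn^2U\ne0 .
\]
Hence $\ti M_{11}/\ti M_{12}=-\E^{2\nu}$ near $a$, where
\[
\nu=y\ti p-\delta-\operatorname{artanh}\frac{\beta^2\mathsf c}{s\,\mathsf s}=\nu_1\tau+O(\tau^3).
\]
By \eqref{ric},
\[
\ti M_{11}\ti M_{21}=\E^{2\nu}\Big(\frac{\lambda'}{2Q}+s\Big),\qquad
\ti M_{12}\ti M_{22}=\E^{-2\nu}\Big(\frac{\lambda'}{2Q}-s\Big),
\]
and $\ti M_{11}\ti M_{22}+\ti M_{12}\ti M_{21}=-\lambda'/Q$. Consequently,
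\[
(V_1)_{11}=\frac{\lambda'\,(6\cosh2\nu-1)}{144\,sQ\,\Phi}+\frac{\sinh2\nu}{12\,\Phi}.
\]
Put $\varkappa=\frac1{2a^2}-\frac1{2b^2}$. Then
\begin{align*}
sQ&=-ab\,\tau\big(1-\varkappa\tau^2+O(\tau^4)\big),\\
\Phi&=12\int_0^\tau\frac{(r-v^2)v^2\,dv}{\sqrt{(a^2-v^2)(b^2+v^2)}}
=\frac{4r}{ab}\,\tau^3\Big(1+\frac35\Big(\varkappa-\frac1r\Big)\tau^2+O(\tau^4)\Big).
\end{align*}
The residues of $\tau^{-2}$ and $\tau^{-4}$ at $z=a^2$ are $-1$ and $0$. We conclude that
\begin{equation}\label{q1nu}
q_1=\frac{ab\,\nu_1}{6r}-\frac{\lambda'}{144\,r}\Big(12\nu_1^2+\frac1{a^2}-\frac1{b^2}+\frac3r\Big).
\end{equation}

It remains to find $\nu_1$. Write $\ti p=p_1\tau+O(\tau^3)$. Then
\[
ab(\nu_1+\delta_1)=ab\,p_1y-\frac{\mathsf c}{\mathsf s}(y,a^2).
\]
This meromorphic function of $y$ is odd. It is $L$-periodic, because $\ti M_{11}/\ti M_{12}$ is. Its derivative is a constant plus $\mathsf s^{-2}=b^2/\cn^2U$. These three properties determine it, and they are shared by $c\sn\dn/\cn-cZ(U)$. By Lemma~\ref{lemdel},
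\[
ab\,\nu_1=c\,\frac{\sn\dn}{\cn}-\mathcal Z .
\]
Insert this and $\lambda'=2a^2c\sn\cn\dn$ into \eqref{q1nu}. The poles at the zeros of $\cn$ cancel, since $b^2-c^2\sn^2\dn^2=\cn^2\,(b^2-a^2\sn^2)$. The result is \eqref{q1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Since $B>0$, the formula for the upper limit follows from \eqref{exp} with $N=2$. Continue \eqref{q1} meromorphically in $U$, and let $2\I K'$ be the imaginary period of $\sn$. The shift $U\mapsto U+2\I jK'$ preserves $\sn^2$, $\dn^2$ and $\sn\cn\dn$, and it adds $-\I\pi j/K$ to $Z$. So $q_1(U+2\I jK')$ is a polynomial of exact degree two in $j$ whenever $\sn\cn\dn$ is finite and nonzero at $U$. Every multiple of $\pa_\theta q_0$, zero included, is invariant under this shift. Hence $q_1$ is not such a multiple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
The function $q_0(\cdot,\xi)$ has minimal period $2\pi$. So on each of the given rays the two phase shifts differ by an element of $2\pi\mathbb Z$. Both are analytic in $\xi$, and therefore their difference is one fixed element of $2\pi\mathbb Z$ on all of $\mathcal I$. By Theorem~\ref{main}(iii) the two expansions coincide. Now apply Theorem~\ref{main}(i) with a common constant $C$.
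\end{proof}

\section{Large-order behavior of the coefficients}\label{sec8}

We now evaluate \eqref{rec} on the disc $\mathcal B_*=\{|z-a^2|\le r\}$. Its boundary passes through $\mu^2$, where $\Phi$ has a critical point.

\begin{lemma}\label{lemdisc}
Let $a$ be sufficiently small. Then the $V_j$ are meromorphic in a neighborhood of $\mathcal B_*$, with a pole only at $a^2$. On $\pa\mathcal B_*$ we have $2|\Phi|\ge S$. Equality holds only at $\mu^2$, and this minimum is nondegenerate.
\end{lemma}

\begin{proof}
As $a\to0$, \eqref{defa} gives $\mu^2/a^2\to1/4$, and so $r/a^2\to3/4$. Hence $\mathcal B_*$ avoids $(-\infty,0]\cup[c^2,\infty)$. By \eqref{w}, $\log\ti w$ is holomorphic on $\mathcal B_*$, so \eqref{delta} and \eqref{Mt} extend to this disc slit along the band.

Put $s=a\hat s$. Since
\[
12\int_{\hat s}^1\big(v^2-\tfrac14\big)\sqrt{1-v^2}\,dv=3\hat s\,(1-\hat s^2)^{3/2},
\]
the holomorphic function $c\Phi/(a\tau^3)$ tends to $3\hat s$ uniformly for $|\hat s^2-1|\le7/8$. Thus it has no zeros in $\mathcal B_*$, which proves the first claim.

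On the circle $z=a^2-r\E^{\I\varphi}$ the modulus $|\tau|$ is constant. The function $c|\Phi|/(a|\tau|^3)$ is even in $\varphi$, and it converges in $C^2$ to $3|1-\frac34\E^{\I\varphi}|^{1/2}$. The limit has a unique minimum, at $\varphi=0$, and this minimum is nondegenerate. The same then holds for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Fix $a$ as in Lemma~\ref{lemdisc}. Stirling's formula gives
\begin{equation}\label{Alarge}
A_j=-\frac{\Gamma(j)}{2\pi\,2^j}\left[\begin{pmatrix}0&1\\(-1)^j&0\end{pmatrix}+O(j^{-1})\right].
\end{equation}
Hence $\|V_j\|\le C\,\Gamma(j)S^{-j}$ on $\pa\mathcal B_*$. Taking the regular part is an orthogonal projection in $L^2(\pa\mathcal B_*)$. Moreover,
\begin{equation}\label{conv}
\sum_{j=1}^{n-1}\Gamma(j)\Gamma(n-j)=\Gamma(n-1)\sum_{i=0}^{n-2}\binom{n-2}{i}^{-1}\le3\,\Gamma(n-1).
\end{equation}
By \eqref{rec}, the numbers $x_n=\|G_n\|_{L^2(\pa\mathcal B_*)}S^n/\Gamma(n)$ therefore satisfy
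\[
x_n\le C+\frac{3C}{n-1}\max_{j<n}x_j,\qquad n\ge2 .
\]
So they are bounded. By \eqref{conv}, both $\|G_n-\ee_0V_n\|_{L^2(\pa\mathcal B_*)}$ and the sum in \eqref{qn} are then $O(\Gamma(n-1)S^{-n})$. Using \eqref{Alarge} and $dz=2s\,ds$, we obtain
\begin{align*}
q_n&=-4\res_{z=a^2}(V_n)_{11}+O\big(\Gamma(n-1)S^{-n}\big)\\
&=\frac{\I\,\Gamma(n)}{\pi^2}\oint\frac{\ti M_{11}\ti M_{21}-(-1)^n\ti M_{12}\ti M_{22}}{(2\Phi)^n}\,ds+O\big(\Gamma(n-1)S^{-n}\big).
\end{align*}
The integral runs counterclockwise over the preimage of $\pa\mathcal B_*$.

This path crosses the saddle point $s=\mu$ downwards. There $2\Phi=S$ and $\Phi''=-24\mu\beta^2(\mu)$. By Lemma~\ref{lemdisc} and the saddle point method, the integral equals
\[
-\I S^{-n}\sqrt{\frac{\pi S}{24\,n\,\mu\beta^2(\mu)}}\,\Big(\big[\ti M_{11}\ti M_{21}-(-1)^n\ti M_{12}\ti M_{22}\big]_{s=\mu}+O(n^{-1})\Big).
\]
Since $\Gamma(n)n^{-1/2}=\Gamma(n-\frac12)(1+O(n^{-1}))$, this proves \eqref{large} with
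\begin{equation}\label{C01}
C_0=\frac{\ti M_{11}(\mu)\ti M_{21}(\mu)}{\sqrt{24\pi^3\mu\beta^2(\mu)}},\qquad
C_1=-\frac{\ti M_{12}(\mu)\ti M_{22}(\mu)}{\sqrt{24\pi^3\mu\beta^2(\mu)}} .
\end{equation}
At $\theta=0$ we have $y=0$. Then $\ti M_{11}\ti M_{21}=-\mu\E^{-2\delta(\mu)}$ and $\ti M_{12}\ti M_{22}=\mu\E^{2\delta(\mu)}$, and $\delta(\mu)$ is real. So $C_0$ and $C_1$ are negative.
\end{proof}

\begin{lemma}\label{lempot}
Let $f_n$ be holomorphic in a complex neighborhood of an open interval $J$, with $|f_n|\le C^n$ locally uniformly. If $|f_n|^{1/n}\to0$ on a subset of $J$ of positive measure, then $|f_n|^{1/n}\to0$ on all of $J$.
\end{lemma}

\begin{proof}
By Egorov's theorem the convergence is uniform on a compact set $E\subset J$ of positive measure. Such a set has positive capacity. Given $v\in J\setminus E$, choose a bounded domain $\mathcal U$ containing $E$ and $v$ on which $|f_n|\le C^n$ with $C\ge1$. The harmonic measure $\alpha$ of $E$ at $v$ in $\mathcal U\setminus E$ is positive. The two-constants theorem \cite[Sect.~4.3]{Ran} gives
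\[
|f_n(v)|^{1/n}\le C\sup_E|f_n|^{\alpha/n}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Put $f_n=q_n/n!$. The upper limit is finite by \eqref{cplx}. Suppose that it vanishes on a set of positive measure in $\R\times\mathcal I$. By Fubini's theorem and Lemma~\ref{lempot} in the variable $\theta$, we get $|f_n(0,\xi)|^{1/n}\to0$ for a set of $\xi$ of positive measure. Lemma~\ref{lempot} in the variable $\xi$ extends this to all $\xi\in\mathcal I$. But by part (ii), for $\xi$ near $-c^2/2$ we have $|f_n(0,\xi)|^{1/n}\to1/S$ along even $n$. This contradiction proves the lower bound, and with it the divergence.

Finally, suppose that \eqref{exp} holds with $(N!)^\alpha$ in place of $N!$. Multiply it by $t^N$ and let $t\to\infty$, keeping $\xi$ fixed and $tB+\Delta$ fixed modulo $2\pi$. By \eqref{exp} with $N+1$ terms, this gives $|q_N|\le C^N(N!)^\alpha$ on $\R\times\mathcal I_\varepsilon$. For $\alpha<1$ this contradicts the lower bound.
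\end{proof}

\end{document}
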